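\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\eop}{\quad$\blacksquare$\medskip}

\begin{document}

\title{Action-angle variables for all multi-diagonal\\ semi-infinite Toda lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Canonical action-angle variables are constructed for the $k$-diagonal semi-infinite Toda hierarchy for every $k\geq 2$, and for the full symmetric hierarchy on Hilbert-Schmidt operators. They are explicit, separate points, and are defined on a dense $G_\delta$ subset of the phase space. Their range is determined. The flows of the actions are shown to be complete and to have dense orbits in each level set, so that no independent integral in involution can be added. For $k\geq3$ the traces of powers of the Lax operator do not have this property.
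\end{abstract}

\tableofcontents

\section{Introduction}

Odzijewicz and Ratiu \cite{OR} placed the semi-infinite Toda lattice in a family of Hamiltonian systems, indexed by $k\geq2$, on Banach Lie-Poisson spaces of symmetric trace class band operators. They proved that the functions $\frac1l\Tr\rho^l$ are in involution for each $k$. For $k=2$ and positive initial data with simple spectrum, they followed Moser \cite{Mo} and Berezanskii \cite{Be} and solved the hierarchy in terms of the eigenvalues and the masses of the spectral measure, which serve as their action-angle variables. They left open the integrability of the systems with $k\geq3$.

The present paper proves that all these systems are completely integrable, including the one with $k=\infty$. The main result, Theorem \ref{main}, provides variables with canonical Poisson brackets that determine the operator and in which every flow of the hierarchy is a uniform motion along a line. No positivity is assumed. Since one cannot count degrees of freedom in infinite dimensions, completeness is proved in a dynamical form: a function commuting with all the actions is constant on their level sets. For $k\geq3$ infinitely many of the actions are not spectral invariants.

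Much is known for finite matrices. Deift, Li, Nanda, and Tomei \cite{DLNT} proved Liouville integrability on generic orbits of full symmetric matrices, and Gekhtman and Shapiro \cite{GS} extended this to simple Lie algebras. The additional integrals of \cite{DLNT} are formed by deleting the last rows or columns of a matrix, which a semi-infinite matrix does not have. Finite band matrices are treated by matrix-valued spectral measures in \cite{AT}. The work closest to ours is that of Leite, Saldanha, Mart\'inez Torres, and Tomei \cite{LST,MT,LSMT}. They linearize the finite Toda flows, for any band profile, by a triangular matrix $Z$ obtained from the $LU$ factorization of the matrix of eigenvectors. We take this matrix from them. Their arguments use no Poisson structure, and our first task is to show that passing to $Z$ preserves the bracket.

In infinite dimensions, the flows on bounded operators and their solution by factorization go back to Deift, Li, and Tomei \cite{DLT}. Goli\'nski and Tumpach \cite{GT} recently proved an Adler-Kostant-Symes theorem that applies to Schatten classes. We know of no earlier complete family of commuting integrals, or canonical action-angle variables, for a semi-infinite system with $k\geq3$.

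Section \ref{s2} sets up the phase spaces. Section \ref{s3} extends the map $\rho\mapsto Z$ to operators, finds its range, and proves that it is Poisson. In Section \ref{s4} we construct canonical coordinates on the triangular matrices, in which the diagonal entries are linear functions of the momenta. Section \ref{s5} contains the main theorem, and Section \ref{s6} illustrates it for $k=2$ and $k=3$.

\medskip
\noindent\textbf{Conventions.} All spaces are real. Matrices are indexed from $0$ and act on $\ell^2$, with standard basis $\{|i\rangle\}$. We write $A^{[n]}$ for the upper left $n\times n$ corner of $A$ and $\pi(A)$ for its lower triangular part, diagonal included. A matrix is \emph{$k$-diagonal} if $A_{ij}=0$ for $|i-j|\geq k$; this is no condition if $k=\infty$. For finite $k$ we put $d:=k-1$. Infinite lower triangular matrices are multiplied and inverted corner by corner and need not be bounded.

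\section{The phase spaces and marked operators}\label{s2}

\paragraph{The Banach Lie-Poisson spaces.}
For $2\leq k<\infty$, let $\m_k$ be the space of symmetric $k$-diagonal trace class operators, denoted $L^1_{S,k}$ in \cite{OR}, and put $r:=1$. Let $\m_\infty$ be the space of symmetric Hilbert-Schmidt operators, and in this case put $r:=2$. The change of class is made because triangular truncation is unbounded on the trace class \cite{GK}. The trace class operators in $\m_\infty$ will be a union of level sets of the actions, so they are covered as well.

The derivative of a function $f$ on $\m_k$ is represented, through the trace pairing, by an upper triangular $k$-diagonal operator $Df(\rho)$. It is bounded if $k<\infty$ and Hilbert-Schmidt if $k=\infty$. The Poisson bracket and the Hamiltonian vector field $X_h(\rho)\in\m_k$ are given by
\begin{equation}\label{bracket}
\{f,h\}(\rho)=\Tr\big(\rho\,[Df(\rho),Dh(\rho)]\big),\qquad
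\pi\big(X_h(\rho)\big)=\pi\big([Dh(\rho),\rho]\big).
\end{equation}
Both are continuous in $\rho$ for $C^1$ functions.

Let $\m_k^N\subset\m_k$ consist of the operators supported in the $N\times N$ corner. By \eqref{bracket}, all Hamiltonian vector fields are tangent to $\m_k^N$, and at its points $\{f,h\}$ depends only on the restrictions of $f$ and $h$. Thus $\m_k^N$ is a Poisson subspace of $\m_k$. For the same reason it is a Poisson subspace of $\m_\infty^N$, the dual of the Lie algebra of upper triangular $N\times N$ matrices. The union of the $\m_k^N$ is dense in $\m_k$.

\paragraph{The hierarchy.}
For $l\geq2$ let $I_l(\rho):=\frac1l\Tr\rho^l$. Decompose $\rho^{l-1}=B_l+Y_l$, with $B_l$ skew-symmetric and $Y_l$ upper triangular. Both terms are Hilbert-Schmidt. The operator $DI_l$ consists of the first $k$ diagonals of $Y_l$, and the remaining ones do not contribute to $\pi([Y_l,\rho])$. Hamilton's equation is therefore
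\begin{equation}\label{toda}
\dot\rho=[Y_l,\rho]=[\rho,B_l].
\end{equation}
Its right hand side is a continuous polynomial on $\m_k$. If $\dot Q=QB_l$ with $Q(0)$ orthogonal, then $Q(t)$ is orthogonal and $Q\rho Q^T$ is constant. Hence the norm of $\rho$ is conserved and solutions exist for all time.

\paragraph{Markings.}
Eigenvalues are only locally defined functions of $\rho$, so we keep track of their labels.

\begin{definition}
An \emph{$n$-marking} of $\rho\in\m_k$ is a list $\lambda_0,\dots,\lambda_{n-1}$ of distinct, simple, nonzero eigenvalues such that the $n\times\infty$ matrix $Q$, whose $m$th row is a unit eigenvector for $\lambda_m$, has nonzero leading principal minors. If $\rho$ is injective with simple spectrum, a \emph{marking} is an enumeration $\lambda\in\ell^r$ of all its eigenvalues whose initial segments are $n$-markings. The sets of $n$-marked and of marked operators are denoted by $\U_n$ and $\U$.
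\end{definition}

We always fix the signs of the eigenvectors by requiring that the minors be positive. A simple isolated eigenvalue and its spectral projection depend analytically on the operator \cite{Ka}. So $\U_n\subset\m_k\times\R^n$ projects locally homeomorphically to $\m_k$. This makes $\U_n$ an analytic Banach Poisson manifold on which the $\lambda_m$ and the entries of $Q$ are analytic. Functions on $\U_n$ are also regarded as functions on $\U_{n'}$ for $n'>n$, and on $\U$.

\begin{lemma}\label{marking}
Every injective $\rho\in\m_k$ with simple spectrum has a marking. If $\rho\in\m_k^N$ is invertible with simple spectrum as an $N\times N$ matrix, each $n$-marking extends to an $N$-marking.
\end{lemma}

\pf Let $w_0,w_1,\dots$ be an orthonormal eigenbasis. Suppose that $w_{a_0},\dots,w_{a_{n-1}}$ have been chosen with nonzero minors. The truncations of all the $w_a$ to their first $n+1$ components span $\R^{n+1}$, so one of them is independent of the $n$ chosen ones. Let $a_n$ be the least such index. In the finite case this ends the proof.

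In the infinite case, suppose that $a$ is never chosen. For all large $n$ we have $a_n>a$, so the first $n+1$ components of $w_a$ are a linear combination of those of $w_{a_0},\dots,w_{a_{n-1}}$. As the minors are nonzero, the coefficients are unique, and passing from $n$ to $n+1$ only appends a zero coefficient. Then $w_a$ is a finite combination of other eigenvectors, which is impossible. \eop

If $\rho$ is tridiagonal with nonzero off-diagonal entries, the eigenvalue equation gives
\begin{equation}\label{vdm}
Q_{mj}=Q_{m0}\,\Pi_j(\lambda_m),\qquad Q_{m0}\neq0,
\end{equation}
for polynomials $\Pi_j$ of degree exactly $j$. The minors are then nonzero multiples of Vandermonde determinants, and every ordering of the eigenvalues is allowed.

\section{The linearizing map}\label{s3}

\paragraph{Definition and range.}
Let $\Z_k$ be the space of all infinite lower triangular $k$-diagonal matrices, and let $\Z_k^{[n]}$ be the space of their $n\times n$ corners. For an $n$-marked or marked operator, put $\Lambda:=\diag(\lambda_m)$. Factor $Q=LU$, where $L$ is square and lower triangular with unit diagonal, and $U$ is upper triangular with positive diagonal. As in \cite{LST,LSMT}, set
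\begin{equation}\label{defZ}
Z:=L^{-1}\Lambda L .
\end{equation}
The matrix $Z$ is lower triangular with diagonal $\Lambda$. Its corner $Z^{[n]}$ depends only on the $n$-marking and is analytic on $\U_n$. The rows of $U=L^{-1}Q$ lie in $\ell^2$, and $Q\rho=\Lambda Q$ gives $U\rho=ZU$. Hence
\[
Z_{ij}=\sum_{a\geq i,\ b\leq j}U_{ia}\,\rho_{ab}\,\big((U^{[j+1]})^{-1}\big)_{bj}.
\]
It follows that $Z$ is $k$-diagonal and that, for finite $k$,
\begin{equation}\label{outer}
Z_{j+d,j}=\rho_{j+d,j}\,U_{j+d,j+d}/U_{jj}.
\end{equation}

Conversely, if $Z\in\Z_k$ has distinct diagonal entries $\lambda_m$, then $LZ=\Lambda L$ has a unique lower triangular solution $L=L(Z)$ with unit diagonal. It is computed from
\begin{equation}\label{rec}
(\lambda_m-\lambda_j)L_{mj}=\sum_{j<i\leq m}L_{mi}Z_{ij},\qquad j<m.
\end{equation}
We call $Z$ \emph{admissible} if the $\lambda_m$ are distinct and nonzero, $\lambda\in\ell^r$, and the columns of $L(Z)$ belong to $\ell^2$ and span a dense subspace.

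Let $\lambda$ be any element of $\ell^r$, and let $L$ be any unit lower triangular matrix whose columns belong to $\ell^2$ and have dense span. The Gram-Schmidt process turns these columns into those of an orthogonal operator $Q$. We put $\rho(\lambda,L):=Q^T\Lambda Q$.

\begin{proposition}\label{range}
\begin{itemize}
\item[{\rm\textbf{(i)}}] Formula \eqref{defZ} is a bijection from $\U$ onto the admissible matrices, with inverse $Z\mapsto\rho(\lambda,L(Z))$. Likewise, it is a diffeomorphism from the $N$-marked elements of $\m_k^N$ onto the elements of $\Z_k^{[N]}$ with distinct nonzero diagonal entries.
\item[{\rm\textbf{(ii)}}] If $\lambda^\nu\to\lambda$ in $\ell^r$ and each column of $L^\nu$ converges in $\ell^2$ to that of $L$, then $\rho(\lambda^\nu,L^\nu)\to\rho(\lambda,L)$ in the Schatten $r$-norm.
\item[{\rm\textbf{(iii)}}] If $k<\infty$ and all $Z_{j+d,j}\neq0$, the condition on $L(Z)$ in the definition of admissibility is equivalent to its first $d$ columns being in $\ell^2$.
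\end{itemize}
\end{proposition}

\pf \textbf{(i)} For a marked operator, $Q$ is orthogonal and $L=QU^{-1}$. So $Z$ is admissible, and $Q$ is the Gram-Schmidt orthonormalization of $L$.

Conversely, let $Z$ be admissible and write $L(Z)=QR$, with $R$ upper triangular with positive diagonal. Then $Q=LR^{-1}$ has positive leading minors. Let $V_j$ be the span of the columns $0,\dots,j$ of $L$, or equivalently of $Q$. For finite $k$, the identity $\Lambda L=LZ$ gives $\Lambda V_j\subset V_{j+d}$. Hence the symmetric operator $Q^T\Lambda Q$ is $k$-diagonal. It is marked by $\lambda$ and is mapped to $Z$. The same proof applies to finite matrices, for which all the operations are smooth.

\textbf{(ii)} Each column of $Q^\nu$ converges, so $Q^\nu\to Q$ strongly. Since $\|(Q^\nu)^Tu-Q^Tu\|=\|u-Q^\nu Q^Tu\|$, each row $q_m^\nu$ converges too. In $\rho=\sum_m\lambda_m|q_m\rangle\langle q_m|$, the terms with $m\geq n$ add up to an operator of norm $\|(\lambda_m)_{m\geq n}\|_r$. This tends to $0$ uniformly in $\nu$, and the claim follows.

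\textbf{(iii)} The identity $\Lambda L|j\rangle=\sum_{i=j}^{j+d}Z_{ij}L|i\rangle$ shows inductively that all columns are in $\ell^2$. Their closed span is invariant under $\Lambda$, hence under its spectral projections $|m\rangle\langle m|$. As $L_{mm}=1$, it contains every $|m\rangle$. \eop

\paragraph{The flows.}
The next statement is the operator version of the linearization in \cite{LSMT}.

\begin{proposition}\label{flows}
The flow \eqref{toda} preserves markings, and
$Z(t)=e^{t\Lambda^{l-1}}Z(0)\,e^{-t\Lambda^{l-1}}$.
\end{proposition}

\pf The eigenvectors evolve by $\dot Q=QB_l=\Lambda^{l-1}Q-QY_l$. Because $Y_l$ is upper triangular, this equation closes on each corner. It gives $Q^{[n]}(t)=e^{t(\Lambda^{[n]})^{l-1}}Q^{[n]}(0)R(t)$, where $\dot R=-RY_l^{[n]}$ and $R(0)=\mathbb I$. The matrix $R(t)$ is upper triangular with positive diagonal. So the minors stay positive and $L(t)=e^{t\Lambda^{l-1}}L(0)e^{-t\Lambda^{l-1}}$. \eop

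\paragraph{The Poisson property.}
Formula \eqref{bracket}, with $Z$ in place of $\rho$, defines a bracket on each $\Z_k^{[n]}$, and hence on functions of finitely many entries of $Z\in\Z_k$. For $i\geq j$ and $a\geq b$ it reads
\begin{equation}\label{LP}
\{Z_{ij},Z_{ab}\}=\delta_{ib}Z_{aj}-\delta_{aj}Z_{ib}.
\end{equation}
Hamilton's equation is $\dot Z=\pi([Dh,Z])$. In particular, the diagonal entries generate conjugation by diagonal matrices.

\begin{theorem}\label{poisson}
For every $n$, the map $Z^{[n]}:\U_n\to\Z_k^{[n]}$ is Poisson.
\end{theorem}

The proof compares two presentations of one cotangent bundle. It is in the spirit of Feh\'er's derivation \cite{Fe} of the tridiagonal action-angle map of Ruijsenaars \cite{Ru}.

\medskip
\pf Consider first the $N$-marked symmetric $N\times N$ matrices. Here $Z=U\rho U^{-1}$. Let $G$ be the group of upper triangular $N\times N$ matrices with positive diagonal. In the left trivialization $T^*G=G\times\mathfrak g^*$ the canonical one-form is $\Tr(\xi\,g^{-1}dg)$. The projection to $\mathfrak g^*$ is Poisson for the Lie-Poisson bracket, up to a sign fixed by convention \cite[Ch.~13]{MR}. The covector $\xi$ may be represented by a symmetric or by a lower triangular matrix. Use the first representation in the source and the second in the target of
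\[
\Phi(g,\rho):=(gU^{-1},Z).
\]
The pull back of the canonical one-form is
\[
\Tr\big(Z\,(gU^{-1})^{-1}d(gU^{-1})\big)=\Tr(\rho\,g^{-1}dg)-\Tr(Z\,dU\,U^{-1}).
\]
From $Q=LU$ we get $dQ\,Q^{-1}=dL\,L^{-1}+L\,dU\,U^{-1}L^{-1}$, and so
\[
\Tr(Z\,dU\,U^{-1})=\Tr(\Lambda\,dQ\,Q^{-1})-\Tr(\Lambda\,dL\,L^{-1}).
\]
Both traces vanish, because $dQ\,Q^{-1}$ is skew-symmetric and $dL\,L^{-1}$ is strictly lower triangular. Thus $\Phi$ is a local symplectomorphism. It covers $\rho\mapsto Z$ under the two projections to $\mathfrak g^*$, so this map is Poisson.

Now consider $\U_n$. The points lying over some $\m_k^N$, $N\geq n$, at a matrix that is invertible with simple spectrum are dense in $\U_n$. At such a point, extend the marking by Lemma \ref{marking}. Since $\m_k^N$ is a Poisson subspace of both $\m_k$ and $\m^N_\infty$, the first part of the proof gives \eqref{LP} there for all indices less than $n$. Both sides of \eqref{LP} are continuous on $\U_n$, so it holds everywhere. \eop

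\section{Canonical Flaschka coordinates}\label{s4}

Canonical coordinates on finite dimensional orbits of triangular groups are a classical subject; see \cite{Ar,KP} and, for the link with the Flaschka map, \cite{BGR}. We need a system that is compatible with passing to larger corners and is adapted to the diagonal of $Z$.

\begin{proposition}\label{flaschka}
Let $2\leq k\leq\infty$. There are a countable set $E$, a subset $\Z_k^\times\subset\Z_k$, and functions $x_\alpha,p_\alpha$, $\alpha\in E$, on $\Z_k^\times$ with the following properties.
\begin{itemize}
\item[{\rm\textbf{(i)}}] The set $\Z_k^\times$ is defined by the nonvanishing of countably many nonzero polynomials in the entries. The map $Z\mapsto(x,p)$ is a bijection from $\Z_k^\times$ onto $(\R\setminus\{0\})^E\times\R^E$. Each $x_\alpha$ and $p_\alpha$ is a rational function of finitely many entries, regular on $\Z_k^\times$. Each entry is a polynomial in finitely many $x_\alpha^{\pm1},p_\alpha$.
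\item[{\rm\textbf{(ii)}}] With $\theta_\alpha:=\log|x_\alpha|$,
\begin{equation}\label{canon}
\{\theta_\alpha,p_\beta\}=\delta_{\alpha\beta},\qquad\{\theta_\alpha,\theta_\beta\}=\{p_\alpha,p_\beta\}=0.
\end{equation}
\item[{\rm\textbf{(iii)}}] There are numbers $c_{\alpha j}\in\{0,\pm1\}$, with finitely many nonzero for each $j$ and each $\alpha$ and with $\sum_jc_{\alpha j}=0$, such that
\begin{equation}\label{div}
Z_{jj}=\sum_\alpha c_{\alpha j}\,p_\alpha .
\end{equation}
For $D=\diag(e^{\tau_j})$, the conjugation $Z\mapsto DZD^{-1}$ fixes $p_\alpha$ and multiplies $x_\alpha$ by $\exp\sum_jc_{\alpha j}\tau_j$.
\end{itemize}
\end{proposition}

We give the construction, and with it the proof, in two cases.

\paragraph{The case $k<\infty$.}
Cut $Z$ into $d\times d$ blocks, as for the non-abelian Toda lattice. Only the diagonal blocks $A_n$ and the blocks $C_n$ in position $(n+1,n)$ can be nonzero. The $A_n$ are lower triangular and the $C_n$ are \emph{upper} triangular. The diagonal entries of the $C_n$ are the $Z_{j+d,j}$, and we assume that they are nonzero. Define lower triangular matrices $P_n$ by
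\begin{equation}\label{flasch}
A_n=\pi(C_{n-1}P_{n-1}-P_nC_n),
\end{equation}
where the first term is absent for $n=0$. On lower triangular matrices, $P\mapsto\pi(PC_n)$ has the inverse $P\mapsto\pi(PC_n^{-1})$. Hence \eqref{flasch} has the unique solution
\[
P_n=\pi\big((\pi(C_{n-1}P_{n-1})-A_n)\,C_n^{-1}\big).
\]
Let $E$ be the set of positions in $Z$ of the upper triangular entries of the $C_n$:
\[
E:=\{(i,j)\mid \lfloor i/d\rfloor=\lfloor j/d\rfloor+1,\ i-j\leq d\}.
\]
If $\alpha=(i,j)$ is the position of $(C_n)_{ab}$, put
\[
x_\alpha:=(C_n)_{ab},\qquad y_\alpha:=(P_n)_{ba},\qquad p_\alpha:=x_\alpha y_\alpha,\qquad c_{\alpha m}:=\delta_{mi}-\delta_{mj}.
\]
Let $\Z_k^\times$ be the set where all $x_\alpha\neq0$. Then (i) is clear. The diagonal of \eqref{flasch} is \eqref{div}. If $D$ has blocks $D_n$, conjugation replaces $C_n$ by $D_{n+1}C_nD_n^{-1}$ and $P_n$ by $D_nP_nD_{n+1}^{-1}$. This proves (iii).

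For (ii), fix $N$. The entries of $A_n,C_n$ with $n<N$ close under \eqref{LP}, and \eqref{flasch} is a diffeomorphism between these variables and $(C_n,P_n)_{n<N}$. It therefore suffices to show that the canonical brackets $\{x_\alpha,y_\beta\}=\delta_{\alpha\beta}$, $\{x_\alpha,x_\beta\}=\{y_\alpha,y_\beta\}=0$ imply \eqref{LP}.

Let $u$ be block diagonal with upper triangular blocks $u_n$ that vanish for $n\geq N$. By \eqref{flasch},
\[
\Tr(Zu)=\sum_n\Tr\big(P_n(M_uC)_n\big),\qquad (M_uC)_n:=u_{n+1}C_n-C_nu_n .
\]
One has $[M_u,M_{u'}]=M_{[u,u']}$. The canonical brackets thus give
\[
\{\Tr(Zu),\Tr(Zu')\}=\Tr(Z[u,u']),\qquad \{C_n,\Tr(Zu)\}=(M_uC)_n,
\]
and the entries of the $C_n$ commute with one another. The first two relations agree with \eqref{LP}, since $(M_uC)_n$ is the $(n+1,n)$ block of $[u,Z]$. So does the third: the commutator of two block superdiagonal matrices lies on the second block superdiagonal and pairs to zero with $Z$. This proves that $(x,y)$ are canonical, and \eqref{canon} follows.

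\paragraph{The case $k=\infty$.}
We use a form of Neville elimination. Suppose that $v_i:=Z_{i0}\neq0$ for $i\geq1$. Put $v_0:=1$, $V:=\diag(v_i)$, and $W:=V^{-1}ZV$. Define
\[
x_m:=\frac{v_{m+1}}{v_m},\qquad p_m:=-\sum_{j=0}^mZ_{jj},\qquad
Z'_{ij}:=\sum_{a=1}^{j+1}\big(W_{i+1,a}-W_{i+2,a}\big)\quad(i\geq j\geq0).
\]
The data $(x,p,Z')$ are arbitrary, apart from $x_m\neq0$, and they determine $Z$. Indeed, $x$ gives $v$, and $p$ gives the diagonal. The partial sums $S_{ij}:=\sum_{a=1}^jW_{ia}$ are then found column by column from
\[
S_{i0}=0,\qquad S_{jj}=S_{j,j-1}+Z_{jj},\qquad S_{i+1,j}=S_{ij}-Z'_{i-1,j-1}\quad(i\geq j\geq1).
\]
So $Z^{[N]}$ is a polynomial in the $x_m^{\pm1},p_m$ with $m<N$ and the entries of $(Z')^{[N-2]}$.

Conjugation by $D$ fixes $p_m$ and $Z'$ and multiplies $x_m$ by $e^{\tau_{m+1}-\tau_m}$. The flow of $p_n$ is the conjugation with $\tau_j=-t$ for $j\leq n$ and $\tau_j=0$ for $j>n$. Hence $\{\log|x_m|,p_n\}=\delta_{mn}$, and $p_n$ commutes with $p_m$ and $Z'$. The $v_i$ commute with one another by \eqref{LP}.

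To find the remaining brackets, write $Z'_{ij}=\Tr(ZY^{ij})$, where
\[
Y^{ij}:=V\Big(\sum_{a=1}^{j+1}|a\rangle\Big)\big(\langle i+1|-\langle i+2|\big)V^{-1}.
\]
(Conjugates of this kind also occur in the symmetries of the finite Toda system studied in \cite{CST}.) These matrices are upper triangular and finitely supported, their row $0$ and column $0$ vanish, and
\[
Y^{ij}v=0,\qquad Y^{ij}Y^{ab}=\delta_{ib}Y^{aj}.
\]
For a constant upper triangular $Y$ with vanishing row and column $0$, Hamilton's equation gives $\{v_a,\Tr(ZY)\}=(Yv)_a$ for $a\geq1$. At a given point, $dZ'_{ij}$ equals $\Tr(Y^{ij}dZ)$ plus a combination of the $dv_a$. By what was just shown, the $dv_a$ have zero bracket with each other and with every $\Tr(Y^{ij}dZ)$. Consequently
\[
\{Z'_{ij},v_a\}=0,\qquad
\{Z'_{ij},Z'_{ab}\}=\Tr\big(Z[Y^{ij},Y^{ab}]\big)=\delta_{ib}Z'_{aj}-\delta_{aj}Z'_{ib}.
\]

Thus $Z'$ commutes with $(x,p)$ and again satisfies \eqref{LP}, so the step can be repeated. Put $Z^{(0)}:=Z$ and $Z^{(s+1)}:=(Z^{(s)})'$, and let $\Z_\infty^\times$ be the set where all steps are defined. Let $E:=\{(s,m)\mid s,m\geq0\}$, and let $x_{s,m},p_{s,m}$ be the functions $x_m,p_m$ evaluated at $Z^{(s)}$. The size of the corner needed drops by two at each step, which gives (i). Induction on $s$ gives (ii). Finally, (iii) holds with $c_{(0,m),j}=\delta_{j,m+1}-\delta_{jm}$ and $c_{(s,m),j}=0$ for $s\geq1$. \eop

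\section{Action-angle variables}\label{s5}

Let $\U^\times$ be the set of marked operators with $Z\in\Z_k^\times$. Composing with $\rho\mapsto Z$, we regard $x_\alpha$, the \emph{angles} $\theta_\alpha$, and the \emph{actions} $p_\alpha$ as functions on $\U^\times$. A \emph{level set} is a nonempty subset of $\U^\times$ obtained by fixing all the $p_\alpha$ and the signs of all the $x_\alpha$. By \eqref{div} the marking is constant on it, and we give it the norm topology of $\m_k$.

\begin{theorem}\label{main}
Let $2\leq k\leq\infty$.
\begin{itemize}
\item[{\rm\textbf{(i)}}] Each $\theta_\alpha$ and $p_\alpha$ is analytic on an open subset of some $\U_n$ containing the image of $\U^\times$. These functions satisfy the canonical relations \eqref{canon} for the bracket of $\m_k$.
\item[{\rm\textbf{(ii)}}] The map $(x,p)$ is injective on $\U^\times$, and its range consists of the values for which $Z$ is admissible. The actions take exactly those values for which the numbers $\lambda_j=\sum_\alpha c_{\alpha j}p_\alpha$ are distinct, nonzero, and form an element of $\ell^r$. Each such value occurs with every choice of signs.
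\item[{\rm\textbf{(iii)}}] One has $I_l=\frac1l\sum_j\big(\sum_\alpha c_{\alpha j}p_\alpha\big)^l$. The flow of $I_l$ preserves each level set and is given by
\[
\theta_\alpha(t)=\theta_\alpha(0)+t\sum_jc_{\alpha j}\lambda_j^{l-1}.
\]
\item[{\rm\textbf{(iv)}}] The Hamiltonian flow of $p_\alpha$ exists on $\U^\times$ for all time and is the translation of $\theta_\alpha$. Every orbit of the group generated by these flows is dense in its level set. Hence a $C^1$ function, defined near a level set in some $\U_n$ and commuting along it with all the actions, is constant on it.
\item[{\rm\textbf{(v)}}] There is a dense $G_\delta$ set of $\rho\in\m_k$ for which the ordering of the eigenvalues by decreasing modulus defines a point of $\U^\times$, and at which the $d\theta_\alpha,dp_\alpha$ have no common nonzero null vector in $\m_k$. With this ordering, each $\theta_\alpha$ and $p_\alpha$ is a single-valued analytic function on an open dense subset of $\m_k$.
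\end{itemize}
\end{theorem}

\pf \textbf{(i)} This follows from Theorem \ref{poisson} and Proposition \ref{flaschka}.

\textbf{(ii)} The first sentence follows from Propositions \ref{range}(i) and \ref{flaschka}(i), and it shows that the condition on $p$ is necessary. Conversely, take any $Z\in\Z_k^\times$ with the prescribed actions and signs. Conjugation by a positive diagonal matrix $D$ changes neither, and it replaces $L$ by $DLD^{-1}$. Choosing the entries of $D$ successively small enough, we make the Hilbert-Schmidt norm of $DLD^{-1}-\mathbb I$ less than $1$. Then $DLD^{-1}$ is bounded and invertible, so $DZD^{-1}$ is admissible.

\textbf{(iii)} Combine Propositions \ref{flows} and \ref{flaschka}(iii).

\textbf{(iv)} Start from a point of $\U^\times$, and let $Z(t)\in\Z_k^\times$ be obtained by multiplying $x_\alpha$ by $e^t$. Its diagonal is constant. Choose $N$ such that $p_\alpha$ depends only on $Z^{[N]}$. By Proposition \ref{flaschka}(i) and (ii), $\dot Z=\pi([Y(t),Z])$, where $Y(t)=Dp_\alpha(Z(t))$ is supported in the $N\times N$ corner. We proceed in three steps.

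\emph{Step 1: $Z(t)$ is admissible.} Split the indices into those less than $N$ and the others, and write
\[
Z=\begin{pmatrix}Z^{[N]}&0\\ F&T\end{pmatrix},\qquad
L=\begin{pmatrix}L^{[N]}&0\\ H&K\end{pmatrix}.
\]
The differential equation gives $\dot T=0$ and $\dot F=-FY^{[N]}$. So $F(t)=F(0)b(t)$ for a smooth curve $b(t)$ of $N\times N$ matrices. The matrix $K$ is determined by $T$, so it is constant. For $m\geq N$, the identity $LZ=\Lambda L$ says that the row $H_m$ satisfies $H_m(\lambda_m-Z^{[N]})=(KF)_m$. Therefore
\[
H_m(t)=H_m(0)\,\big(\lambda_m-Z^{[N]}(0)\big)\,b(t)\,\big(\lambda_m-Z^{[N]}(t)\big)^{-1}.
\]
The compact set $\{0\}\cup\{\lambda_m\mid m\geq N\}$ does not meet the spectrum $\{\lambda_0,\dots,\lambda_{N-1}\}$ of $Z^{[N]}(t)$. So the matrices multiplying $H_m(0)$ are bounded and continuous in $t$, uniformly in $m$. Hence each column of $L(t)$ is a continuous curve in $\ell^2$.

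A vector $(u_1,u_2)$ is orthogonal to all columns of $L$ precisely when $u_2$ is orthogonal to all columns of $K$ and $(L^{[N]})^Tu_1=-H^Tu_2$. Thus density of the span depends only on $K$, and it holds for all $t$. So $Z(t)$ is admissible and defines a curve $\rho(t)$ in $\U^\times$.

\emph{Step 2: $\rho(t)$ is an integral curve of $X_{p_\alpha}$.} For $n\geq N$, let $\rho_n(t)\in\m_k^n$ be the $n$-marked matrix corresponding to $Z^{[n]}(t)$. The curve $Z^{[n]}(t)$ solves Hamilton's equation for $p_\alpha$ on $\Z_k^{[n]}$. The diffeomorphism of Proposition \ref{range}(i) is Poisson, and $\m^n_k$ is a Poisson subspace of $\m_k$. Hence
\begin{equation}\label{inteq}
\rho_n(t)=\rho_n(0)+\int_0^tX_{p_\alpha}(\rho_n(s))\,ds .
\end{equation}
Now $\rho_n(t)=\rho\big((\lambda_0,\dots,\lambda_{n-1},0,\dots),\,L^{[n]}(t)\oplus\mathbb I\big)$. Put $\rho_\infty:=\rho$. By Step 1 and Proposition \ref{range}(ii), the map $(n,t)\mapsto\rho_n(t)$ is continuous from $\{N,N+1,\dots,\infty\}\times\R$ into the domain of $p_\alpha$ in $\U_N$. By compactness, the integrands in \eqref{inteq} converge uniformly on bounded intervals. So \eqref{inteq} holds for $n=\infty$.

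\emph{Step 3: the orbits are dense.} Let $\rho$ and $\rho^*$ belong to one level set, with matrices $Z$ and $Z^*$. Fix $n$. By Proposition \ref{flaschka}(i), translating finitely many angles of $Z$ produces a matrix $\tilde Z$ with $\tilde Z^{[n]}=(Z^*)^{[n]}$. It is admissible by Step 1.

Next conjugate $\tilde Z$ by the diagonal matrix whose first $n$ entries are $1$ and whose other entries are $\varepsilon>0$. This adds $-\log\varepsilon\sum_{j<n}c_{\alpha j}$ to $\theta_\alpha$, so again only finitely many angles move. The result therefore corresponds to a point $\rho^n$ of the orbit of $\rho$. Its matrix $L^n$ has the corner $(L^*)^{[n]}$, and the block below this corner is $\varepsilon$ times a fixed Hilbert-Schmidt matrix. Choose $\varepsilon$ so that this block has norm at most $1/n$. As $n\to\infty$, each column of $L^n$ converges in $\ell^2$ to that of $L^*$. Proposition \ref{range}(ii) gives $\rho^n\to\rho^*$.

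A function commuting with all the actions is constant on each orbit by Step 2, and hence on the level set by continuity.

\textbf{(v)} List the eigenvalues with multiplicity, by nonincreasing modulus. Let $O_n\subset\m_k$ be the open set where $|\lambda_0|>\dots>|\lambda_n|$ and $\lambda_0,\dots,\lambda_{n-1}$ is an $n$-marking.

We claim that $O_N\cap\m_k^N$ is dense in $\m_k^N$. Join a given matrix by a line to a positive definite tridiagonal one with positive off-diagonal entries. By Rellich's theorem, the eigenvalues and an orthonormal eigenbasis can be chosen analytic along a line of symmetric matrices \cite[Ch.~II, \S6]{Ka}. Consider the functions $\lambda_i$, the functions $\lambda_i^2-\lambda_j^2$ with $i\neq j$, and the minors formed by the first $n$ components of any $n$ eigenvectors. By \eqref{vdm} none of them vanishes at the tridiagonal matrix. So they vanish only on a discrete subset of the line, which proves the claim.

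Now consider the following countable family of open sets, where $a,b,n\geq0$ and $\nu\geq1$ are integers:
\begin{itemize}
\item[(a)] the sets $O_n$;
\item[(b)] the sets $\{\rho\in O_n\mid f(Z^{[n]})\neq0\}$, where $f$ is one of the polynomials defining $\Z_k^\times$ and involves only $Z^{[n]}$;
\item[(c)] the sets where the distance from $|a\rangle$ to the range of $\rho$ is less than $1/\nu$;
\item[(d)] the sets of $\rho$ that lie in some $O_n$ for which the functional $d\rho_{ab}$ is at distance less than $1/\nu$ from the span of the $dZ_{ij}(\rho)$, $i,j<n$.
\end{itemize}
Each of them contains a dense subset of $O_N\cap\m_k^N$ for all large $N$. This is clear for (a) and (c). For (b) it holds because $Z^{[N]}$ is a local diffeomorphism on $O_N\cap\m_k^N$.

For (d), take $\rho\in O_N\cap\m_k^N$ and a tangent vector $\eta\in\m_k$ with $\eta^{[N]}=0$. For $m<N$, the first variation of $\lambda_m$ is zero. That of the eigenvector $q_m$ is $\eta q_m/\lambda_m$, whose first $N$ components vanish. Thus $dZ^{[N]}(\eta)=0$. As $dZ^{[N]}$ is injective on $\m_k^N$, the $dZ_{ij}$ and the $d\rho_{ij}$ with $i,j<N$ span the same space.

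All these sets are therefore dense, and by Baire's theorem so is their intersection. An operator in the intersection is injective by (c), and it lies in $\U^\times$ by (a) and (b). A vector annihilated by all $d\theta_\alpha,dp_\alpha$ is annihilated by all $dZ_{ij}$, and so it is zero by (d). Each coordinate is analytic on a finite intersection of sets of types (a) and (b). \eop

\begin{corollary}
For $3\leq k\leq\infty$ the integrals $I_l$ do not form a complete family. On every isospectral subset of $\U^\times$ with fixed marking, the actions fill an infinite dimensional affine space. Moreover, every finite sum $\sum_\alpha\gamma_\alpha\theta_\alpha$ with $\sum_\alpha\gamma_\alpha c_{\alpha j}=0$ for all $j$ is a further integral of the whole hierarchy.
\end{corollary}

\pf By Theorem \ref{main}(ii) and (iii), it suffices to show that the finitely supported solutions $\gamma$ form an infinite dimensional space. For $k=\infty$ this is clear. For $d\geq2$, the positions in $C_0,\dots,C_{n-1}$ give $nd(d+1)/2$ unknowns subject to $(n+1)d$ equations, and the difference tends to infinity. \eop

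\paragraph{Remarks.}
(i) The $G_\delta$ set cannot be replaced by an open set of injective operators, because finite rank operators are dense in $\m_k$. For this reason analyticity is asserted one coordinate at a time. Operators with a kernel or a multiple eigenvalue are not covered by the theorem.

(ii) For finite $k$, the variables $(x_\alpha,y_\alpha)$ remain canonical when off-diagonal entries of the $C_n$ vanish. By Lemma \ref{marking} and \eqref{outer}, they are available at \emph{every} injective operator with simple spectrum and nonvanishing outermost diagonal. They determine the operator, and $I_l$ depends only on the products $x_\alpha y_\alpha$.

(iii) A second hierarchy is studied in \cite{OR}, generated by the traces of powers of lower triangular operators. Its equations are $\dot Z=[\Lambda^{l-1},Z]$. Proposition \ref{flows} and Theorem \ref{poisson} show that a Poisson map intertwines the two hierarchies, provided that $Z$ is allowed to be unbounded.

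\section{The tridiagonal and pentadiagonal lattices}\label{s6}

\paragraph{The case $k=2$.}
Here $E=\{(n+1,n)\mid n\geq0\}$, and we label its elements by $n$. By \eqref{vdm} and \eqref{outer}, Theorem \ref{main}(i)--(iv) applies to every injective trace class Jacobi operator with nonzero off-diagonal entries, and to any enumeration of its eigenvalues. Let $\mu_m:=Q_{m0}^2$ be the masses of the spectral measure. Column $j$ of $L$ is $Q_{m0}$ times a polynomial of degree $j$ in $\lambda_m$. It vanishes for $m<j$ and equals $1$ for $m=j$, so
\[
L_{mj}=\frac{Q_{m0}}{Q_{j0}}\prod_{i<j}\frac{\lambda_m-\lambda_i}{\lambda_j-\lambda_i}.
\]
Formulas \eqref{rec} and \eqref{div} now give $p_n=-(\lambda_0+\dots+\lambda_n)$ and
\[
\theta_n=\frac12\log\frac{\mu_{n+1}}{\mu_n}+\sum_{i\leq n}\log|\lambda_{n+1}-\lambda_i|-\sum_{i<n}\log|\lambda_n-\lambda_i|.
\]
The two sums are the corrections that turn the spectral variables of \cite{OR} into canonical ones. Only finitely many eigenvalues enter each of them, so no question of convergence arises.

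\paragraph{The case $k=3$.}
Each block carries three actions and two eigenvalues. For the first block, \eqref{flasch} gives
\[
p_{(2,0)}=-\lambda_0,\qquad p_{(2,1)}=-\frac{Z_{21}Z_{10}}{Z_{20}},\qquad p_{(3,1)}=-\lambda_1+\frac{Z_{21}Z_{10}}{Z_{20}}.
\]
The conjugate angles are $\log|Z_{20}|$, $\log|Z_{21}|$, and $\log|Z_{31}|$. Under the flow of $I_2$ they move with velocities $\lambda_2-\lambda_0$, $\lambda_2-\lambda_1$, and $\lambda_3-\lambda_1$. The ratio $Z_{21}Z_{10}/Z_{20}$ is the first integral of the list that is not a spectral invariant. It is computed from the first three components of three eigenvectors and their eigenvalues. Each later block contributes one more such integral, and by Theorem \ref{main}(iv) these, together with the eigenvalues, form a complete commuting family.

\end{document}
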